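\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\V}{\mathcal V}
\newcommand{\1}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\hX}{\widehat X}
\newcommand{\hP}{\widehat P}
\newcommand{\hE}{\widehat E}
\renewcommand{\d}{{\mathrm d}}
\allowdisplaybreaks

\title{Square function criteria for the regularisation of\\ cylindrical L\'evy processes in Besov spaces}
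\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise when an arbitrary cylindrical L\'evy process in $L^2(\R^d)$ has a regularised version in a weighted Besov space $B^{s,w}_{p,q}$ containing $L^2(\R^d)$, for $1\le p\le\infty$ and $0<q\le\infty$. We find exactly the parameters for which this is decided by the square function of the wavelet coefficients. They include Nikolskii and H\"older--Zygmund spaces, which have no finite cotype. At the critical parameters it suffices to add one Borel--Cantelli series, except for one family of spaces in which no coefficientwise criterion exists. We also describe pathwise all increments of the process which lie in the Besov space. Finally, we determine for every $r\ge0$ when the embedding of $L^2(\R^d)$ is $r$-Radonifying.
\end{abstract}

\noindent
{\bf AMS 2020 Subject Classification:} 60G20, 60G51, 60G17, 60E07, 46E35, 47B10.\\
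{\bf Keywords and Phrases:} cylindrical processes; regularisation; Besov spaces; square functions; Radonifying operators.

\section{Introduction}

A cylindrical L\'evy process $L$ in $L^2(\R^d)$ assigns a real-valued L\'evy process to each square integrable function, but it need not take values in $L^2(\R^d)$. Griffiths and Riedle \cite{GR} proposed to measure this defect by the weighted Besov spaces $B=B^{s,w}_{p,q}$ in which $L$ has a \emph{regularised} version, that is, a version which does take values in $B$. Their criterion \cite[Cor.~4.5]{GR} applies to $1<p=q<\infty$ and to processes without a Gaussian component. It consists of two integral conditions and the requirement that the cylindrical L\'evy measure extends to a Borel measure on $B$.

In this work we treat all cylindrical L\'evy processes and all spaces $B\supseteq L^2(\R^d)$ with $1\le p\le\infty$ and $0<q\le\infty$. Our main concern is with infinite indices. The H\"older--Zygmund spaces ($p=q=\infty$) are the usual scale for the noise in stochastic partial differential equations, and the Nikolskii spaces ($q=\infty$) are those in which a critical regularity is typically attained.

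The work closest to ours is \cite{GR}, which rests on Yurinskii's description \cite{Yu} of the L\'evy measures on $\ell^p$. Van Neerven and Riedle \cite{NR} characterise the L\'evy measures on UMD spaces by a random $\gamma$-Radonifying norm. For $1<p,q<\infty$ this norm is a square function, so in that range our criterion is a cylindrical form of theirs. The special case of L\'evy white noise is analysed by Aziznejad and Fageot \cite{AF}. If an index is infinite, then $B$ contains every separable Banach space, and square functions no longer characterise its L\'evy measures. The general tool available there is the theorem of Bednorz and Martynek \cite{BM}. It asserts that a bounded infinitely divisible process can be split into a part controlled by chaining and a positive part, but it does not exhibit the splitting. We show that, for a process which is cylindrical in $L^2(\R^d)$, chaining is unnecessary outside one family of spaces.

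To describe the result, let $S_\lambda^2$ be the quadratic variation on $[0,1]$ of the wavelet coefficient $L(\cdot)\Psi_\lambda$, and let $b$ be the sequence space corresponding to $B$. Theorem \ref{th.main} establishes the equivalence
\begin{align}\label{eq.intro}
 L\text{ is regularised in }B\quad\Longleftrightarrow\quad (S_\lambda)\in b\ \text{ almost surely}
\end{align}
if $p,q<\infty$, and also for infinite indices if $(s,w)$ is not on the boundary of the embedding region. Proposition \ref{pr.sharp} shows that \eqref{eq.intro} fails in every other case. In these critical cases the criterion becomes correct when one explicit series is added. The exception is $B^{-d/2,w}_{\infty,q}$ with $2\le q<\infty$. There we only obtain a reduction to Rademacher and Gaussian averages, and we prove that no coefficientwise criterion exists. The main ingredient is a converse of the Borel--Cantelli lemma, Proposition \ref{pr.BC}.

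We also determine what happens if $L$ is not regularised. By Theorem \ref{th.dichotomy}, there is $\kappa\in[0,\infty]$ such that $L(t)$ belongs to $B$ with probability $e^{-\kappa t}$. If $\kappa=\infty$, then almost surely no increment of $L$ belongs to $B$. Otherwise the increments in $B$ are exactly those over the intervals which avoid a Poisson process of rate $\kappa$. Corollary \ref{co.explicit} turns \eqref{eq.intro} into deterministic conditions. For example, if $\mu$ denotes the L\'evy measure, then in the H\"older--Zygmund spaces with $s<-d/2$ and $w<0$ we obtain
\[
 \kappa=\lim_{R\to\infty}\mu\big(\{x\colon\norm{x}_b>R\}\big).
\]
Thus only the large jumps matter.

Two limitations remain. For Nikolskii spaces, and for critical parameters with an infinite index, our criterion is an almost sure condition on the jumps and not a closed integral condition; Example \ref{ex.positive} shows the obstacle. For $p<1$ the equivalence \eqref{eq.intro} is false in general. We correct it for $q<\infty$, but we have no criterion for $p<1$ and $q=\infty$.

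Section \ref{se.Besov} introduces the Besov spaces, and Section \ref{se.coeff} contains the estimates for the wavelet coefficients. In Section \ref{se.reg} we prove the regularisation theorems and classify the Radonifying embeddings. Section \ref{se.ex} treats examples, including those which show that our results are sharp.

\subsubsection*{Notation}

We fix $d\in\N$ and a complete probability space $(\Omega,\mathcal A,P)$. The finitely supported sequences are denoted by $c_{00}$, the norm of $\ell^r$ by $\norm{\cdot}_r$, and $\scapro{x}{u}=\sum_\lambda x_\lambda u_\lambda$. For $z\ge0$ we set $z^\infty\wedge1:=\1_{\{z>1\}}$. We write $a\lesssim a'$ if $a\le Ca'$ for a constant $C$, and $a\eqsim a'$ if also $a'\lesssim a$. Independent symmetric signs are denoted by $\varepsilon_i$. We shall use the elementary inequality
\begin{align}\label{eq.signs}
 P\Big(\Big|\sum_{i\le n}\varepsilon_i\alpha_i\Big|\ge\max_{i\le n}\abs{\alpha_i}\Big)\ge\tfrac12,\qquad \alpha_1,\dots,\alpha_n\in\R.
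\end{align}

\section{Weighted Besov spaces}\label{se.Besov}

Let $0<p,q\le\infty$ and $s,w\in\R$, and let $(\Psi_\lambda)_{\lambda\in\W}$ be an orthonormal basis of $L^2(\R^d)$ of sufficiently smooth Daubechies wavelets. An index $\lambda=(j,G,k)$ consists of a level $j\in\Z_+$, one of at most $2^d$ types $G$, and a position $k\in\Z^d$. The indices of level $j$ form the set $\W_j$. For $x\in\R^\W$ and $V\subseteq\W$ define
\begin{gather*}
 \omega_\lambda:=2^{j(s-\frac dp+\frac d2)}(1+2^{-2j}\abs{k}^2)^{\frac w2},\qquad
 \abs{x}_V:=\norm{(\omega_\lambda x_\lambda)_{\lambda\in V}}_p,\\
 \abs{x}_j:=\abs{x}_{\W_j},\qquad \norm{x}:=\norm{(\abs{x}_j)_{j\ge0}}_q,\qquad b:=\{x\in\R^\W\colon\norm{x}<\infty\}.
\end{gather*}
The weighted Besov space $B=B^{s,w}_{p,q}$ consists of the tempered distributions $\sum_\lambda x_\lambda\Psi_\lambda$ with $x\in b$; see \cite[Th.~6.15]{Tr}. For $1<p=q<\infty$ it is the space $B^p_{s,w}(\R^d)$ of \cite{GR}. We identify $L^2(\R^d)$ with $\ell^2(\W)$.

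Comparison with an integral gives
\begin{align}\label{eq.weights}
 \norm{(\omega_\lambda)_{\lambda\in\W_j}}_\tau\eqsim2^{j(s-\frac dp+\frac d2+\frac d\tau)}
\end{align}
if $w<-d/\tau$, or if $\tau=\infty$ and $w=0$. Otherwise the left side is infinite. By H\"older's inequality, $\sigma_j:=\sup\{\abs{x}_j\colon\norm{x}_2\le1\}$ equals this left side for $1/\tau=(1/p-1/2)_+$. Put $s_p:=\min\{0,\frac dp-\frac d2\}$. It follows that $L^2(\R^d)\subseteq B$ if and only if
\begin{equation}\label{eq.E}
\begin{gathered}
 w<\tfrac d2-\tfrac dp\ \text{ if }p<2,\qquad w\le0\ \text{ if }p\ge2,\\
 \text{and either }\ s<s_p,\quad\text{or }\ s=s_p\text{ and }q\ge2.
\end{gathered}
\end{equation}
In this case $\sigma_j\eqsim2^{j(s-s_p)}$.

The following standard observations hold equally for $\ell^q(\Z_+)$ in place of $b$.

\begin{lemma}\label{le.lattice}
Let $U=(U_\lambda)$ be a random sequence and $a=(a_\lambda)$ a non-negative sequence.
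\begin{enumerate}
\item[{\rm(1)}] If $p,q<\infty$, $a\in b$ and $\sup_\lambda E\abs{U_\lambda}^{p\vee q}<\infty$, then $(a_\lambda U_\lambda)\in b$ a.s.
\item[{\rm(2)}] If $U\in b$ a.s.\ and $P(\abs{U_\lambda}\ge a_\lambda)\ge c>0$ for all $\lambda$, then $a\in b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Jensen's inequality for $q\le p$, and Minkowski's inequality for $q>p$, give $E\abs{(a_\lambda U_\lambda)}_j^q\lesssim\abs{a}_j^q$.

(2): choose $R$ with $P(\norm{U}>R)\le c/2$ and put $r=\min\{1,p,q\}$. Then $a_\lambda^r\le\frac2cE[\abs{U_\lambda}^r\1_{\{\norm{U}\le R\}}]$. Minkowski's inequality in $\ell^{q/r}(\ell^{p/r})$ yields $\norm{a}^r\le2R^r/c$.
\end{proof}

\section{L\'evy processes of wavelet coefficients}\label{se.coeff}

From now on we assume that $p\ge1$ and that \eqref{eq.E} holds, unless stated otherwise.

A \emph{cylindrical L\'evy process} in $L^2(\R^d)$ is a family of continuous linear maps $L(t)\colon L^2(\R^d)\to L^0(\Omega,P)$ such that $(L(t)f_1,\dots,L(t)f_n)_{t\ge0}$ is a L\'evy process for all $f_1,\dots,f_n$. Its \emph{coefficient process} is $X(t):=(L(t)\Psi_\lambda)_{\lambda\in\W}$, where each coordinate is chosen c\`adl\`ag.

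We apply the L\'evy--It\^o decomposition to finitely many coordinates at a time. It shows that the jumps $(t,\Delta X(t))$ form a Poisson random measure $N$ with intensity $\d t\otimes\mu$, where $\mu$ is a $\sigma$-finite measure on $\R^\W$. Moreover, $X$ is the sum of a function of $N$ and an independent Brownian motion $W$ with covariance matrix $Q$. The finite-dimensional projections of $\mu$ agree, away from the origin, with those of the cylindrical L\'evy measure along the wavelets. No extension hypothesis is involved here.

For $u\in c_{00}$ let $\gamma_u$ be the drift of $\scapro{X}{u}$ for the truncation at $1$. Continuity of $L(1)$ implies, by \cite[Th.~15.14 and 15.17]{Ka}, that as $\norm{u}_2\to0$,
\begin{align}\label{eq.triplet}
 \Theta(u):=\abs{\gamma_u}+\scapro{Qu}{u}+\int(\scapro{x}{u}^2\wedge1)\,\mu(\d x)\to0,
\end{align}
and $\sup_{t\le T}\abs{\scapro{X(t)}{u}}\to0$ in probability for each $T$. In particular, $Q$ is a bounded operator on $\ell^2$. Conversely, a L\'evy process in $\R^\W$ with this continuity property extends to a cylindrical L\'evy process, and we do not distinguish between the two.

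If $\mu(D)<\infty$, we write $X^D$ for the process $X$ with its jumps in $D$ removed. It is independent of these jumps. It is again a cylindrical L\'evy process, because each of the finitely many jumps removed from $\scapro{X}{u}$ on $[0,T]$ is bounded by $2\sup_{t\le T}\abs{\scapro{X(t)}{u}}$.

\begin{definition}
The process $L$ is \emph{regularised in $B$} if $X(t)\in b$ a.s.\ for every $t\ge0$.
\end{definition}

In this case $Y(t)=\sum_\lambda X_\lambda(t)\Psi_\lambda$ is a $B$-valued process which agrees with $L(t)$ on test functions. For $1\le p,q<\infty$ this is equivalent to $L$ being induced by a L\'evy process in $B$ in the sense of \cite[Def.~4.2]{GR}, since the wavelets then form a Schauder basis. Note that $Y$ is continuous in probability: as a pointwise limit of continuous maps into $L^0(\Omega;B)$ it has a point of continuity, and its increments are stationary.

We call a family $(Z(t))_{t\in\mathbb T}$ of random sequences \emph{$\ell^2$-continuous} if $\sup_t\abs{\scapro{Z(t)}{u}}$ is measurable for $u\in c_{00}$ and tends to zero in probability as $\norm{u}_2\to0$. By homogeneity, these suprema are bounded in probability over each $\ell^2$-bounded subset of $c_{00}$. Such a family cannot cancel an independent irregularity.

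\begin{lemma}\label{le.cancel}
Let the random sequence $A$ be independent of the $\ell^2$-continuous family $(Z(t))_{t\in\mathbb T}$.
\begin{enumerate}
\item[{\rm(1)}] Almost surely on $\{A\notin b\}$, we have $A+Z(t)\notin b$ for all $t$.
\item[{\rm(2)}] If $s<s_p$, there is a finite random variable $\zeta$ such that, almost surely,
\[
 \abs{A}_j\le\abs{A+Z(t)}_j+\zeta\sqrt{\sigma_j}\qquad\text{for all $j$ and $t$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\abs{\cdot}$ denote either $\abs{\cdot}_j$ or, if $q\ge1$, the norm $\norm{\cdot}$. There is a countable set $\mathcal U\subseteq c_{00}$ with $\abs{x}=\sup_{u\in\mathcal U}\scapro{x}{u}$ for all $x\in\R^\W$. If $\abs{\cdot}\le\sigma\norm{\cdot}_2$, then $\norm{u}_2\le\sigma$ on $\mathcal U$. On $\{\abs{A}=\infty\}$ select the first $u\in\mathcal U$ with $\scapro{A}{u}>2n$. By independence, the event that $\abs{A}=\infty$ and $\abs{A+Z(t)}<n$ for some $t$ has outer probability at most
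\[
 \sup_{u\in\mathcal U}P\big(\sup_t\abs{\scapro{Z(t)}{u}}>n\big).
\]
These events increase with $n$ and the bound tends to zero, so they are null. This proves (1) for $q\ge1$, and the inequality in (2) for those $j$ with $\abs{A}_j=\infty$.

Now let $s<s_p$. If $\abs{A}_j<\infty$, select in the same way $u_j$ in the norming set of $\abs{\cdot}_j$ with $\scapro{A}{u_j}\ge\abs{A}_j-\sqrt{\sigma_j}$. Otherwise put $u_j=0$. The vectors $v_j=u_j/\sqrt{\sigma_j}$ satisfy $\sum_j\norm{v_j}_2\le c:=\sum_j\sqrt{\sigma_j}<\infty$. Conditioning on $A$ and applying \eqref{eq.signs} to $\sum_{j\le n}\varepsilon_jv_j$ gives
\[
 P\Big(\max_{j\le n}\sup_t\abs{\scapro{Z(t)}{v_j}}>R\Big)\le2\sup_{\norm{v}_2\le c}P\Big(\sup_t\abs{\scapro{Z(t)}{v}}>R\Big).
\]
Hence $\zeta:=1+\sup_{j,t}\abs{\scapro{Z(t)}{v_j}}$ is a.s.\ finite, and (2) follows. If $q<1$, then $s<s_p$ by \eqref{eq.E}, and (2) implies (1).
\end{proof}

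Let $(t_i,x_i)$ be an enumeration of the jumps of $X$ in $(0,1]$. Define the \emph{square function} $S=(S_\lambda)$ and the maximal jumps $J_j$ by
\[
 S_\lambda:=\Big(Q_{\lambda\lambda}+\sum_ix_{i,\lambda}^2\Big)^{1/2},\qquad J_j:=\sup_i\abs{x_i}_j\le\abs{S}_j.
\]
On a second probability space $(\widehat\Omega,\hP)$ take signs $(\varepsilon_i)$ and an independent copy $\widehat W$ of $W$. For $t\le1$ put, coordinatewise,
\[
 \hX(t):=\widehat W(t)+\sum_{t_i\le t}\varepsilon_ix_i,\qquad X^\pm(t):=\tfrac12\big(X(t)\pm\hX(t)\big),
\]
and abbreviate $\hX:=\hX(1)$. The signs split $N$ into two independent Poisson random measures of half the intensity, and $\frac12(W\pm\widehat W)$ are independent with covariance $Q/2$. Thus, under $P\otimes\hP$, the processes $X^+$ and $X^-$ are independent copies of $(X(t/2))_{t\le1}$, and their jumps are among the $x_i$.

\begin{lemma}\label{le.sym}
We have $\hP(\hX\in b)=\1_{\{X(1)\in b\}}$ $P$-a.s. In particular, $\{X(1)\in b\}$ belongs to $\sigma(N)$ up to a null set.
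\end{lemma}

\begin{proof}
We have $X(1)=X^+(1)+X^-(1)$ and $\hX=X^+(1)-X^-(1)$. By Lemma \ref{le.cancel}(1), both $\{X(1)\in b\}$ and $\{\hX\in b\}$ coincide a.s.\ with $\{X^+(1)\in b,\ X^-(1)\in b\}$. Now apply Fubini's theorem.
\end{proof}

We call $X$ \emph{reduced} with constant $C$ if
\[
 P\Big(\sup_{t\le1}\abs{\scapro{X(t)}{u}}>1\Big)\le C\norm{u}_2^{1/2}\qquad\text{for all }u\in c_{00}.
\]
The proof of the next lemma uses the exhaustion argument of Nikishin \cite{Ni} and the iteration argument of Hoffmann-J{\o}rgensen; for the latter see \cite[Sec.~6.2]{LT}.

\begin{lemma}\label{le.reduce}
\begin{enumerate}
\item[{\rm(1)}] There is a Borel set $D$ with $\mu(D)<\infty$ such that $X^D$ is reduced.
\item[{\rm(2)}] If $X$ is reduced with constant $C$, then for all $n\in\N$, $a>0$ and $u\in c_{00}$,
\[
 P\Big(\abs{\scapro{X(1)}{u}}>n\big(a+\sup_i\abs{\scapro{x_i}{u}}\big)\Big)\le C^n\big(\norm{u}_2/a\big)^{n/2}.
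\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): put $H_u=\{x\colon\abs{\scapro{x}{u}}>1\}$. By \eqref{eq.triplet} there is $\delta>0$ with $\mu(H_u)\le1$ for $\norm{u}_2\le\delta$. For a finite family with $\sum_k\norm{u_k}_2\le\delta$, Inequality \eqref{eq.signs} and Fubini's theorem give
\begin{align}\label{eq.union}
 \mu\Big(\bigcup_kH_{u_k}\Big)\le2E\,\mu\big(H_{\sum_k\varepsilon_ku_k}\big)\le2.
\end{align}
Call a Borel set $A$ \emph{heavy} if $A\subseteq H_u$ and $\mu(A)>4\norm{u}_2/\delta$ for some $u$ with $\norm{u}_2\le\delta/2$. Take a maximal disjoint family of heavy sets $A_k$, with corresponding vectors $u_k$. It is countable, since $\mu$ is $\sigma$-finite. If $\sum_k\norm{u_k}_2>\delta/2$, then for some finite subfamily this sum lies in $(\delta/2,\delta]$. The union of that subfamily has measure greater than $2$, contradicting \eqref{eq.union}. Thus $\sum_k\norm{u_k}_2\le\delta/2$, and $D:=\bigcup_kA_k$ satisfies $\mu(D)\le2$. By maximality,
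\[
 \mu(H_v\setminus D)\le4\norm{v}_2/\delta\qquad\text{for }\norm{v}_2\le\delta/2.
\]

Let $\norm{u}_2=\eta^2$ with $\eta>0$ small, and put $v=u/\eta$. The process $\scapro{X^D}{v}$ has a jump of modulus greater than $1$ in $(0,1]$ with probability at most $4\eta/\delta$. With such jumps removed, the second moment of its maximal modulus is at most $10$, by Doob's inequality and \eqref{eq.triplet} for $X^D$. Hence
\[
 P\Big(\sup_{t\le1}\abs{\scapro{X^D(t)}{u}}>1\Big)\le4\eta/\delta+10\eta^2.
\]
The remaining values of $\eta$ are covered by enlarging $C$.

(2): put $U=\scapro{X}{u}$, $\tau_0=0$ and $\tau_k=\inf\{t>\tau_{k-1}\colon\abs{U(t)-U(\tau_{k-1})}>a\}$. If $\tau_n\ge1$, then $\abs{U(1-)}\le n(a+\sup_i\abs{\scapro{x_i}{u}})$, and $U(1-)=U(1)$ a.s. The strong Markov property gives $P(\tau_n<1)\le P(\tau_1<1)^n\le C^n(\norm{u}_2/a)^{n/2}$.
\end{proof}

The following result is the key estimate. It says that if $X(1)$ is bounded on disjoint sets of indices, then, conditionally on the jumps, the boundedness of $\hX$ on these sets follows from a plain union bound.

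\begin{proposition}\label{pr.BC}
Let $X$ be reduced with constant $C$. Let $\V$ be a family of disjoint subsets of $\W$ with $\abs{\cdot}_V\le\sigma\norm{\cdot}_2$ for all $V\in\V$, and write $\abs{x}_\V=\sup_{V\in\V}\abs{x}_V$. For $a>0$ put
\[
 T:=\abs{X(1)}_\V+8\sup_i\abs{x_i}_\V+8a.
\]
Then
\[
 E\sum_{V\in\V}\hP\big(\abs{\hX}_V>2T\big)\le4C^8(\sigma/a)^4.
\]
\end{proposition}

\begin{proof}
Keep $T$ fixed. By monotone convergence it suffices to estimate the sum over finitely many finite sets $V_1,\dots,V_n$ contained in distinct members of $\V$. Let $\nu^\pm$ be the number of $l$ with $\abs{X^\pm(1)}_{V_l}>T$. Since $\hX=X^+(1)-X^-(1)$, the sum in question is at most $E\hE[\nu^++\nu^-]$.

Fix $k\le n$ and select the $k$ sets $V_l$ on which $\abs{X^+(1)}_{V_l}$ is largest. For each of them choose $v_l$, supported in $V_l$, with
\[
 \scapro{X^+(1)}{v_l}=\abs{X^+(1)}_{V_l}\qquad\text{and}\qquad\abs{\scapro{\cdot}{v_l}}\le\abs{\cdot}_{V_l}.
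\]
All these choices can be made as measurable functions of $X^+(1)$. Let $u$ be the average of the $k$ vectors $v_l$. They are orthogonal and satisfy $\norm{v_l}_2\le\sigma$. Therefore
\[
 \norm{u}_2\le\sigma/\sqrt k\qquad\text{and}\qquad\abs{\scapro{\cdot}{u}}\le\abs{\cdot}_\V.
\]
On $\{\nu^+\ge k\}$ we have $\scapro{X^+(1)}{u}>T$, and consequently
\[
 \abs{\scapro{X^-(1)}{u}}>T-\abs{X(1)}_\V\ge8\big(a+\sup_i\abs{\scapro{x_i}{u}}\big).
\]
The process $X^-$ is independent of $u$ and reduced with constant $C$, and its jumps are among the $x_i$. Lemma \ref{le.reduce}(2) thus bounds the probability of $\{\nu^+\ge k\}$ by $C^8(\sigma/a)^4k^{-2}$. Summing over $k$ gives $E\hE\nu^+\le2C^8(\sigma/a)^4$, and the same holds for $\nu^-$.
\end{proof}

It remains to make the conditional probabilities explicit. By a \emph{cell} we mean one of the sets $\W_j$ if $p<\infty$, and a singleton $\{\lambda\}$ if $p=\infty$. The level of a cell $V$ is denoted by $j(V)$. For $R>0$ define, with $\inf\emptyset=\infty$,
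\begin{align}\label{eq.Lambda}
 \Lambda_V(R):=\inf\Big\{\norm{a}_2^2+\norm{h}_2^2\colon\ \norm{a}_\infty\le1,\ \Big|\sum_ia_ix_i+Q^{1/2}h\Big|_V>R\Big\}.
\end{align}
Dividing $a$ and $h$ by $t\ge1$ shows that $\Lambda_V(tR)\ge t^2\Lambda_V(R)$.

\begin{lemma}\label{le.tail}
There is $c=c(p)$ such that, for every cell $V$ with $\abs{S}_V<\infty$ and all $R>0$, we have $\hE\abs{\hX}_V\le c\abs{S}_V$ and
\[
 \hP\big(\abs{\hX}_V>c(\abs{S}_V+R)\big)\le e^{1-\Lambda_V(R)},\qquad
 e^{-\Lambda_V(cR)}\le c\,\hP\big(\abs{\hX}_V>R\big).
\]
\end{lemma}

\begin{proof}
For $r\ge1$ put $M(r)=(\hE\abs{\hX}_V^r)^{1/r}$. Let $K(r)$ be the supremum of $\abs{\sum_ia_ix_i+Q^{1/2}h}_V$ over $\norm{a}_\infty\le1$ and $\norm{a}_2^2+\norm{h}_2^2\le r$.

We use \cite[Cor.~3]{DMS}, with the $K$-functional written in its dual form. It states that, with absolute constants, a convergent Rademacher series in a Banach space satisfies
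\[
 \Big(E\Big|\sum_i\varepsilon_ix_i\Big|^r\Big)^{1/r}\eqsim E\Big|\sum_i\varepsilon_ix_i\Big|+\sup\Big\{\Big|\sum_ia_ix_i\Big|\colon\norm{a}_\infty\le1,\ \norm{a}_2^2\le r\Big\}.
\]
By Gaussian concentration \cite[Sec.~3.1]{LT}, the same holds for Gaussian series without the constraint $\norm{a}_\infty\le1$. Together with the inequalities of Khintchine and Kahane we obtain
\[
 M(r)\eqsim\abs{S}_V+K(r),
\]
first for finite subsets of $V$ and then for $V$ by monotone convergence. The constants depend only on $p$. The Cauchy--Schwarz inequality gives $K(r)\le\sqrt r\,\abs{S}_V$, which proves the first claim.

If $1\le r<\Lambda_V(R)$, then $K(r)\le R$. Since $\hP(\abs{\hX}_V>eM(r))\le e^{-r}$, the second claim follows by letting $r\uparrow\Lambda_V(R)$. It is trivial if $\Lambda_V(R)\le1$.

As $K(2r)\le\sqrt2K(r)$, the Paley--Zygmund inequality gives $\hP(\abs{\hX}_V\ge M(r)/2)\ge e^{-c_1r}$ for some $c_1\ge1$. Choose $c_2$ with $K(r)\le c_2M(r)/2$ for all $r$. If $r:=1+\Lambda_V(c_2R)$ is finite, then $K(r)>c_2R$, and hence
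\[
 \hP(\abs{\hX}_V>R)\ge e^{-c_1-c_1\Lambda_V(c_2R)}\ge e^{-c_1-\Lambda_V(\sqrt{c_1}c_2R)}.
\]
If $r$ is infinite, this inequality is trivial.
\end{proof}

\section{Regularisation in Besov spaces}\label{se.reg}

\subsection{The increments which lie in a Besov space}

We write $b^c=\R^\W\setminus b$ and, if $\mu(b^c)<\infty$, $X^0:=X^{b^c}$. For a fixed time, the next result is related to the zero--one law of Janssen \cite{Ja}. The statement for all intervals relies on the inclusion $L^2(\R^d)\subseteq B$.

\begin{theorem}\label{th.dichotomy}
There is $\kappa\in[0,\infty]$ with $P(X(t)\in b)=e^{-\kappa t}$ for all $t>0$. It is finite if and only if $\mu(b^c)<\infty$ and $X^0$ is regularised in $B$. Moreover:
\begin{enumerate}
\item[{\rm(1)}] If $\kappa=\infty$, then almost surely $X(t_2)-X(t_1)\notin b$ for all $0\le t_1<t_2$.
\item[{\rm(2)}] If $\kappa<\infty$, then $\kappa=\mu(b^c)$ and the paths of $X^0$ are a.s.\ locally bounded in $b$. Almost surely, for all $0\le t_1<t_2$,
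\[
 X(t_2)-X(t_1)\in b\quad\Longleftrightarrow\quad\Delta X(t)\in b\ \text{ for all }t\in(t_1,t_2].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} By Lemma \ref{le.cancel}(1), almost surely $X(t+t')\in b$ if and only if both $X(t)$ and $X(t+t')-X(t)$ lie in $b$. So $t\mapsto P(X(t)\in b)$ is multiplicative and non-increasing, which gives $\kappa$. If $\kappa=\infty$, apply the same lemma for rational $r_1<r_2<n$ to $A=X(r_2)-X(r_1)$ and
\[
 Z(t_1,t_2)=X(r_1)-X(t_1)+X(t_2)-X(r_2),\qquad t_1\le r_1,\quad r_2\le t_2\le n.
\]
This proves (1).

\emph{Step 2.} Let $D\subseteq b^c$ with $0<\mu(D)<\infty$, and let $\tau$ and $A$ be the time and the value of the $k$-th jump in $D$. Then $A$ is independent of $X-A\1_{[\tau,\infty)}$, whose increments on $[0,n]$ form an $\ell^2$-continuous family. We apply Lemma \ref{le.cancel}(1) and exhaust $b^c$ by countably many sets $D$. It follows that, almost surely, no increment over an interval containing a jump in $b^c$ belongs to $b$. In particular $\mu(b^c)\le\kappa$.

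\emph{Step 3.} We show that a regularised process $X$ has locally bounded paths in $b$. With $r=\min\{1,q\}$, the function $\norm{\cdot}^r$ is subadditive and lower semicontinuous on $\R^\W$. Hence the sets $\{t\colon P(\norm{X(t)}^r>n)\le\frac14\}$, $n\in\N$, are closed, and they cover $[0,\infty)$. By Baire's theorem one of them contains an interval of length $\delta>0$. Thus $P(\norm{X(t)}^r>2n)\le\frac12$ for $t\le\delta$. Ottaviani's inequality and the right-continuity of the coordinates give
\[
 P\Big(\sup_{t\le\delta}\norm{X(t)}^r>R+2n\Big)\le2P\big(\norm{X(\delta)}^r>R\big)\to0\qquad\text{as }R\to\infty.
\]
The claim follows by stationarity of the increments.

\emph{Step 4.} If $\mu(b^c)<\infty$ and $X^0$ is regularised, then Steps 2 and 3 yield the equivalence in (2), and hence $\kappa=\mu(b^c)$. Conversely, let $\kappa<\infty$. By Step 2 we have $\mu(b^c)<\infty$, and $F:=\{X^0(1)\in b\}$ has positive probability. If $D\supseteq b^c$ has finite measure, then $F=\{X^D(1)\in b\}$, so $F$ is independent of the jumps in $D$. Therefore $F$ is independent of $N$. By Lemma \ref{le.sym} it also belongs to $\sigma(N)$ up to a null set. Thus $P(F)=1$, and $X^0$ is regularised by Step 1.
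\end{proof}

\subsection{The square function criterion}

The three parts of our main result cover all parameters with $p\ge1$ which satisfy \eqref{eq.E}.

\begin{theorem}\label{th.main}
Let $L$ be a cylindrical L\'evy process in $L^2(\R^d)$. Let $1\le p\le\infty$, $0<q\le\infty$ and $s,w\in\R$ be such that $L^2(\R^d)\subseteq B$.
\begin{enumerate}
\item[{\rm(1)}] Suppose that one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $p<\infty$ and $q<\infty$;
\item[{\rm(ii)}] $p<\infty$, $q=\infty$ and $s<s_p$;
\item[{\rm(iii)}] $p=\infty$, $s<-d/2$ and $w<0$.
\end{enumerate}
Then $L$ is regularised in $B$ if and only if $S\in b$ a.s. In case {\rm(iii)} this is also equivalent to $(J_j)\in\ell^q$ a.s.
\item[{\rm(2)}] Suppose that $q=\infty$ or $s<s_p$. Then $L$ is regularised in $B$ if and only if, almost surely, $S\in b$ and there is a positive sequence $(R_j)\in\ell^q$ with
\begin{align}\label{eq.series}
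 \sum_{\text{cells }V}\exp\big(-\Lambda_V(R_{j(V)})\big)<\infty.
\end{align}
\item[{\rm(3)}] Suppose that $p=\infty$, $2\le q<\infty$ and $s=-d/2$. Then $L$ is regularised in $B$ if and only if $\sum_j(\hE\abs{\hX}_j)^q<\infty$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th.dichotomy} and Lemma \ref{le.sym}, regularisation is equivalent to $X(1)\in b$ a.s., and also to $\hX\in b$ a.s. Since $\hE\hX_\lambda^2=S_\lambda^2$ and $\hE\hX_\lambda^4\le3S_\lambda^4$, the Paley--Zygmund inequality gives $\hP(\abs{\hX_\lambda}\ge S_\lambda/2)\ge3/16$. By Lemma \ref{le.lattice}(2), the condition $S\in b$ a.s.\ is therefore always necessary. It implies $(J_j)\in\ell^q$ a.s.

In Parts (1) and (2) we may thus assume that all jumps lie in $b$. Then removing finitely many jumps changes neither regularisation nor the conditions on $S$ and $(J_j)$. It does not affect the existence of $(R_j)$ in \eqref{eq.series} either. Indeed, if $\Lambda_V'$ is formed without the jumps $y_1,\dots,y_n$, then
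\[
 \Lambda_V(R)\le\Lambda_V'(R)\le\Lambda_V\Big(R+\sum_{l\le n}\abs{y_l}_{j(V)}\Big).
\]
By Lemma \ref{le.reduce}(1) we may assume in these two parts that $X$ is reduced.

Part (1): only sufficiency remains. In case (i), Khintchine's inequality bounds all moments of $\hX_\lambda/S_\lambda$ uniformly, with $0/0=0$. Lemma \ref{le.lattice}(1) gives $\hX\in b$ a.s.

In case (ii), apply Lemma \ref{le.cancel}(2) to $A=X^\pm(1)$ and $Z=-X^\mp(1)$ and add the two inequalities. This gives a $P\otimes\hP$-a.s.\ finite $\zeta$ with
\[
 \abs{X(1)}_j\le2\abs{\hX}_j+\zeta\qquad\text{for all }j.
\]
For almost every realisation of $X$ we can choose $R$ with $\hP(\zeta>R)<\frac12$. For each $j$, the event $\{\abs{\hX}_j\le2c\abs{S}_j\}$ has $\hP$-probability at least $\frac12$ by Lemma \ref{le.tail}. So it meets $\{\zeta\le R\}$ in a set of positive probability. Since $X(1)$ is constant on $\widehat\Omega$, we obtain $\abs{X(1)}_j\le4c\abs{S}_j+R$ for all $j$. Hence $X(1)\in b$.

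In case (iii), assume $(J_j)\in\ell^q$ a.s. Lemma \ref{le.reduce}(2) gives, for $\lambda\in\W_j$,
\[
 P\big(\omega_\lambda\abs{X_\lambda(1)}>n(\sqrt{\omega_\lambda}+J_j)\big)\le C^n\omega_\lambda^{n/4}.
\]
By \eqref{eq.weights}, the right side is summable over $\W$ if $n$ is large. Thus, almost surely, $\omega_\lambda\abs{X_\lambda(1)}\le n(\sqrt{\sigma_j}+J_j)$ for all but finitely many $\lambda$, and $X(1)\in b$.

Part (2): suppose that the stated conditions hold. By Lemma \ref{le.tail} and the Borel--Cantelli lemma, $\hP$-almost surely all $\abs{\hX}_V$ are finite, and
\[
 \abs{\hX}_V\le c\big(\abs{S}_{j(V)}+R_{j(V)}\big)
\]
for all but finitely many cells. Hence $\hX\in b$.

Conversely, let $L$ be regularised. If $q=\infty$, apply Proposition \ref{pr.BC} to the family of all cells, with $\sigma=\sup_j\sigma_j$ and $a=1$. Then $T\le\norm{X(1)}+8\norm{S}+8<\infty$, and we put $T_j=T$. If $s<s_p$, apply it for each $j$ to the cells of level $j$, with $\sigma=\sigma_j$ and $a=\sqrt{\sigma_j}$. The resulting bounds $4C^8\sigma_j^2$ are summable, and the thresholds are $T_j=\abs{X(1)}_j+8J_j+8\sqrt{\sigma_j}$. In both cases, almost surely,
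\[
 (T_j)\in\ell^q\qquad\text{and}\qquad\sum_V\hP\big(\abs{\hX}_V>2T_{j(V)}\big)<\infty.
\]
By Lemma \ref{le.tail}, Condition \eqref{eq.series} holds with $R_j=2cT_j$.

Part (3): apply Kahane's inequality and the Paley--Zygmund inequality on finite subsets of $\W_j$. Passing to the limit gives $\hE\abs{\hX}_j^q\lesssim(\hE\abs{\hX}_j)^q$ and $\hP(\abs{\hX}_j\ge\frac12\hE\abs{\hX}_j)\ge c'$ for an absolute constant $c'>0$. The first inequality gives sufficiency. The second gives necessity by Lemma \ref{le.lattice}(2) for $\ell^q$.
\end{proof}

The averages in Part (3) are described by the majorising measure theorem and the theorem of Bednorz and Lata{\l}a \cite{BL}. Proposition \ref{pr.sharp} shows that they cannot be replaced by quantities depending on the individual coefficients.

\subsection{Conditions on the characteristics}

For a measurable $y\colon\R^\W\to[0,\infty]$ with $y(0)=0$, an exponent $r\in(0,\infty]$ and a constant $c\ge0$, define the truncation level
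\[
 \ell_r(c,y):=\inf\Big\{a>0\colon(c/a)^r+\int\big((y/a)^r\wedge1\big)\,\d\mu\le1\Big\}.
\]
If $r=\infty$ we always take $c=0$. We put
\[
 m_\lambda:=\ell_2\big(Q_{\lambda\lambda}^{1/2},\,x\mapsto\abs{x_\lambda}\big),\qquad
 x^\sharp:=\big(x_\lambda\1_{\{\abs{x_\lambda}>m_\lambda\}}\big)_\lambda,\qquad
 n_j:=\ell_p\big(0,\,x\mapsto\abs{x^\sharp}_j\big).
\]
By \eqref{eq.triplet}, the sequence $m=(m_\lambda)$ is bounded.

\begin{corollary}\label{co.explicit}
Assume {\rm(i)} or {\rm(iii)} of Theorem \ref{th.main}.
\begin{enumerate}
\item[{\rm(1)}] If $q<\infty$, then $L$ is regularised in $B$ if and only if $m\in b$, $(n_j)\in\ell^q$ and
\[
 \lim_{R\to\infty}\int\Big(\frac1R\sum_j\abs{x^\sharp}_j^q\1_{\{\abs{x^\sharp}_j>n_j\}}\Big)\wedge1\;\mu(\d x)=0.
\]
\item[{\rm(2)}] If $2\le p=q\le\infty$, $s<-d/2$ and $w<-d/p$, then
\[
 \kappa=\lim_{R\to\infty}\int\big((\norm{x}/R)^p\wedge1\big)\,\mu(\d x).
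\]
In particular, $L$ is regularised in $B$ if and only if this limit is zero.
\end{enumerate}
\end{corollary}

The integral in Part (2) is an increasing limit of integrals of cylinder functions, so it can be computed from the cylindrical L\'evy measure. The proof relies on a three-series lemma.

\begin{lemma}\label{le.three}
Let $F$ be $b$ with $0<p,q<\infty$, or $\ell^q(\Z_+)$ with $q<\infty$. Let $r,r'\in(0,\infty]$, let $c_\lambda$ and $y_\lambda$ be as above, and put $a_\lambda=\ell_r(c_\lambda,y_\lambda)$. Define
\[
 U_\lambda=\big\|(c_\lambda,y_\lambda(x_1),y_\lambda(x_2),\dots)\big\|_r,\qquad
 U'_\lambda=\big\|\big(y_\lambda(x_i)\1_{\{y_\lambda(x_i)>a_\lambda\}}\big)_i\big\|_{r'}.
\]
Then $U\in F$ a.s.\ if and only if $a\in F$ and $U'\in F$ a.s.
\end{lemma}

\begin{proof}
Let $0<t<a_\lambda$. If $r<\infty$, the exponential formula for Poisson sums and $1-e^{-z}\ge\frac12(z\wedge1)$ give $E\exp(-(U_\lambda/t)^r)\le e^{-1/2}$. Hence $P(U_\lambda\le4^{-1/r}t)\le e^{-1/4}$. If $r=\infty$, then $P(U_\lambda\le t)\le e^{-1}$. By Lemma \ref{le.lattice}(2), $U\in F$ a.s.\ implies $a\in F$, which we now assume.

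By monotone convergence, $\mu(y_\lambda>a_\lambda)\le1$. If $a_\lambda>0$, the inequality defining $a_\lambda$ also holds at $a_\lambda$, and if $a_\lambda=0$, then $c_\lambda=0$. Let $U''_\lambda$ be formed like $U_\lambda$, using only $c_\lambda$ and the values $y_\lambda(x_i)\le a_\lambda$. For $r<\infty$ and $a_\lambda>0$, the exponential formula gives $E\exp((U''_\lambda/a_\lambda)^r)\le e^2$. In the other cases $U''_\lambda\le a_\lambda$. So $U''\in F$ a.s.\ by Lemma \ref{le.lattice}(1).

Let $\nu_\lambda$ be the number of values $y_\lambda(x_i)>a_\lambda$, and let $M_\lambda$ be their maximum, or $0$ if there are none. For a suitable $k$ we have $M_\lambda\le U_\lambda\lesssim U''_\lambda+\nu_\lambda^kM_\lambda$ and $M_\lambda\le U'_\lambda\le\nu_\lambda^kM_\lambda$. It therefore suffices to show that $M\in F$ a.s.\ implies $(\nu_\lambda^kM_\lambda)\in F$ a.s.

Form $M^+$ from the jumps with $\varepsilon_i=1$, and $\nu^-$ from those with $\varepsilon_i=-1$. These sequences are independent, $M^+\le M$, and each $\nu^-_\lambda$ is Poisson with mean at most $1$. By Lemma \ref{le.lattice}(1), $((1+\nu_\lambda^-)^kM_\lambda^+)\in F$ a.s. Now fix the jumps and let $\nu_\lambda\ge1$. With $\hP$-probability at least $\frac14$, a given maximal value has sign $1$ and at least half of the other $\nu_\lambda-1$ values have sign $-1$. Then $(1+\nu_\lambda^-)^kM_\lambda^+\ge2^{-k}\nu_\lambda^kM_\lambda$. Lemma \ref{le.lattice}(2) completes the proof.
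\end{proof}

\begin{proof}[Proof of Corollary \ref{co.explicit}]
We first claim that $L$ is regularised if and only if
\begin{align}\label{eq.step}
 m\in b\qquad\text{and}\qquad\Big(\big\|(\abs{x_i^\sharp}_j)_i\big\|_p\Big)_j\in\ell^q\ \text{ a.s.}
\end{align}
In case (i) this follows from Theorem \ref{th.main} and Lemma \ref{le.three} with $r=2$ and $r'=p$. In case (iii) we have $m\in b$ because $m$ is bounded, and $\abs{x-x^\sharp}_j\le\abs{m}_j$. So \eqref{eq.step} is equivalent to $(J_j)\in\ell^q$ a.s.

Recall that, for a measurable $G\ge0$, we have $\sum_iG(x_i)<\infty$ a.s.\ if and only if $\int((G/R)\wedge1)\,\d\mu\to0$ as $R\to\infty$. Likewise, $\sup_iG(x_i)<\infty$ a.s.\ if and only if $\mu(G>R)\to0$. Part (1) now follows from \eqref{eq.step} and Lemma \ref{le.three} with $F=\ell^q$, $r=p$ and $r'=q$.

In Part (2) we have $m\in b$ by \eqref{eq.weights}. If $p=\infty$, then $\norm{x-x^\sharp}\le\norm{m}$. If $2\le p<\infty$, the definition of $m_\lambda$ gives $\int\norm{x-x^\sharp}^p\,\d\mu\le\norm{m}^p$. Thus \eqref{eq.step} holds if and only if $(\norm{x_i})_i\in\ell^p$ a.s., that is, if and only if the stated limit vanishes. By dominated convergence, the limit is finite if and only if $\mu(b^c)<\infty$ and the corresponding limit for $X^0$ vanishes, and it then equals $\mu(b^c)$. Theorem \ref{th.dichotomy} identifies it with $\kappa$.
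\end{proof}

For $p<1$ a centring condition has to be added. Example \ref{ex.drift} shows that it cannot be omitted.

\begin{proposition}\label{pr.small}
Let $0<p,q<\infty$ and $s,w\in\R$ be arbitrary. Then $L$ is regularised in $B$ if and only if the conditions of Corollary \ref{co.explicit}{\rm(1)} hold and, for every $t$, a sequence $c(t)$ of medians of the variables $X_\lambda(t)$ belongs to $b$.
\end{proposition}

\begin{proof}
Two applications of Lemma \ref{le.three} show, as above, that the conditions of Corollary \ref{co.explicit}(1) are equivalent to $S\in b$ a.s. By stationarity and subadditivity, this property does not depend on the length of the time interval on which $S$ is formed. Let $X'$ be an independent copy of $X$. Then $X(t)-X'(t)$ is distributed as $\hX$ formed on $[0,2t]$. By Lemma \ref{le.lattice}, it lies in $b$ a.s.\ if and only if $S$ does. In that case Lemma \ref{le.lattice}(2), applied conditionally on $X(t)$, shows that $X(t)-c(t)\in b$ a.s. Both implications follow.
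\end{proof}

\subsection{Radonifying embeddings}

For $r\ge0$ we call the embedding of $L^2(\R^d)$ into $B$ \emph{$r$-Radonifying} if $(Z\Psi_\lambda)\in b$ a.s.\ for every cylindrical random variable $Z$ in $L^2(\R^d)$ with $E\abs{Zf}^r<\infty$ for all $f$. For $r=0$ no moment condition is imposed. For $1<p=q<\infty$, the cases $r=p$ and $r=0$ of the next result are \cite[Th.~4.8 and 4.9]{GR}. The exponent $\tau$ is familiar from Garling's work \cite{Ga} on summing diagonal operators.

\begin{theorem}
Let $0<p,q\le\infty$ and assume \eqref{eq.E}. Let $0\le r<\infty$ and $\tau=\min\{p,\max\{2,r\}\}$. The embedding of $L^2(\R^d)$ into $B$ is $r$-Radonifying if and only if
\[
 s<\frac dp-\frac d2-\frac d\tau\qquad\text{and}\qquad w<-\frac d\tau.
\]
\end{theorem}

\begin{proof}
By \eqref{eq.weights}, the condition is equivalent to $\sum_\lambda\omega_\lambda^\tau<\infty$. If it holds, choose $\delta>0$ such that $\tilde\omega_\lambda=2^{\delta j}\omega_\lambda$ is still $\tau$-summable, and write $Z_\lambda=Z\Psi_\lambda$. We claim that $\sum_\lambda\tilde\omega_\lambda^\tau\abs{Z_\lambda}^\tau<\infty$ a.s. If $\tau>2$, then $\tau\le r$, and $\sup_\lambda E\abs{Z_\lambda}^\tau<\infty$ by the closed graph theorem. If $\tau\le2$, use $\abs{Z_\lambda}^\tau\le1+Z_\lambda^2$ and the fact that Hilbert--Schmidt operators are $0$-Radonifying \cite[Th.~VI.5.2]{VTC}. As $\tau\le p$, the claim gives $\sup_j2^{\delta j}\abs{(Z_\lambda)}_j<\infty$, so $(Z_\lambda)\in b$.

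Now let $\sum_\lambda\omega_\lambda^\tau=\infty$ and put $\rho=\max\{2,r\}$. Suppose first that $\tau=\rho$. Since the weights are bounded, we can choose $h_\lambda\ge\omega_\lambda$ with $h_\lambda\to\infty$ and $\sum_\lambda(\omega_\lambda/h_\lambda)^\rho=\infty$. Let $\xi_\lambda$ be independent, equal to $h_\lambda/\omega_\lambda$ with probability $(\omega_\lambda/h_\lambda)^\rho$ and to $0$ otherwise. If instead $\tau=p<\rho$, then the constant sequence satisfies $\inf_j\abs{\1}_j>0$ by \eqref{eq.weights}. In this case let $\xi_\lambda=g_j$ on $\W_j$, with independent standard Gaussian variables $g_j$.

In both cases $\sup_\lambda E\abs{\xi_\lambda}^\rho<\infty$ and $\sup_j\abs{\xi}_j=\infty$ a.s. By the inequalities of Khintchine and Minkowski, $Z\Psi_\lambda:=\varepsilon_\lambda\xi_\lambda$ defines a bounded operator from $L^2(\R^d)$ to $L^\rho(\Omega)$. Its coefficients are a.s.\ not in $b$.
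\end{proof}

\section{Examples}\label{se.ex}

For $j\ge1$ let $V_j\subseteq\W_j$ consist of $2^{jd}$ indices with $2^{-j}k\in[0,1)^d$. On $V_j$ we have $\omega_\lambda\eqsim2^{j(\theta-d/p)}$, where $\theta:=s+d/2$.

\subsection{Cylindrical Brownian motions}

If $\mu=0$, then $S_\lambda=Q_{\lambda\lambda}^{1/2}$ and $\Lambda_V(R)=R^2/\sup_{\norm{h}_2\le1}\abs{Q^{1/2}h}_V^2$, so Theorem \ref{th.main} is deterministic. For example, a cylindrical Brownian motion is regularised in a H\"older--Zygmund space with $s\le-d/2$ and $w\le0$ if and only if
\[
 \sum_\lambda\exp\Big(-\frac{R}{\omega_\lambda^2Q_{\lambda\lambda}}\Big)<\infty\qquad\text{for some }R>0.
\]
This is the classical condition for independent coordinates, and it holds here for every bounded covariance operator. Brownian motions also show that the case distinction in Theorem \ref{th.main} is necessary.

\begin{proposition}\label{pr.sharp}
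If none of {\rm(i)}--{\rm(iii)} in Theorem \ref{th.main} holds, there is a cylindrical Brownian motion with $S\in b$ which is not regularised in $B$. In the situation of Part {\rm(3)}, there are two cylindrical Brownian motions, with the same law for each single coefficient, of which exactly one is regularised.
\end{proposition}

\begin{proof}
There are three cases. If $p=\infty$ and $w=0$, take independent standard Brownian motions on $\W_0$ and zero elsewhere.

If $q=\infty$ and $s=s_p$, choose unit vectors $h_j\in\ell^2(\W_j)$ with $\abs{h_j}_j\eqsim1$. Put $X=\sum_j\beta_jh_j$ with independent standard Brownian motions $\beta_j$. Then $\abs{S}_j\eqsim1$, whereas $\abs{X(1)}_j\eqsim\abs{\beta_j(1)}$ is unbounded.

Finally, let $p=\infty$, $2\le q<\infty$ and $s=-d/2$. For $j\ge3$ choose $k_j=\lfloor j^{1/q}\rfloor$ indices in $V_j$, and let the corresponding coefficients be Brownian motions with standard deviation
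\[
 a_j=j^{-1/q}(\log j)^{-1/2-1/q}
\]
at time $1$. All other coefficients vanish, and different levels are independent. Within each level take the Brownian motions either identical or independent. As $k_ja_j^2\le1$, both covariance operators are bounded. In the first case $\hE\abs{\hX}_j\eqsim a_j$, which is $q$-summable. In the second case $\hE\abs{\hX}_j\eqsim a_j\sqrt{\log j}=(j\log j)^{-1/q}$, which is not.
\end{proof}

\subsection{Hedgehog cylindrical L\'evy processes}

Following \cite[Sec.~5.2]{GR}, consider a cylindrical L\'evy process of the form
\[
 L(t)f=\sum_ka_k\scapro{f}{e_k}\ell_k(t).
\]
Here $(e_k)$ is an orthonormal basis of $L^2(\R^d)$, and the $\ell_k$ are independent copies of a symmetric L\'evy process with L\'evy measure $\rho$. All jumps lie in $L^2(\R^d)$. By Theorem \ref{th.dichotomy}, either $L$ is regularised in $B$ or almost surely none of its increments lies in $B$.

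Let $2\le p=q\le\infty$, $s<-d/2$ and $w<-d/p$. By Corollary \ref{co.explicit}(2), $L$ is regularised if and only if
\[
 \sum_k\int_\R\big((\norm{a_ke_k}\,\abs{\beta}/R)^p\wedge1\big)\,\rho(\d\beta)<\infty\qquad\text{for some }R>0.
\]
If $\rho(\abs{\beta}>t)\eqsim t^{-\alpha}$ for $t\ge1$, where $0<\alpha<p$, this reads $\sum_k\norm{a_ke_k}^\alpha<\infty$. Outside the $0$-Radonifying region, \cite[Th.~5.5]{GR} does not decide the case in which the summability index of $(\norm{a_ke_k})_k$ lies in $[\min\{\alpha,2\},\alpha]$.

\subsection{The limits of the criterion}

\begin{example}\label{ex.positive}
Let $1\le p<\infty$, $q=\infty$ and $-d/2<s<s_p$. Let $(z_i)$ be a Poisson process with an arbitrary $\sigma$-finite intensity $\nu$, and let $g_n\ge0$ be $\nu$-integrable. Choose $j_1<j_2<\dots$ with $\int g_n\,\d\nu\le4^{\theta j_n}$. Let $\mu$ be the image, restricted to $x\ne0$, of $\nu$ and independent signs under the map
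\[
 x_\lambda=\varepsilon_\lambda2^{-\theta j_n}\sqrt{g_n(z)}\ \text{ for }\lambda\in V_{j_n},\qquad x_\lambda=0\ \text{ otherwise.}
\]
Then $\int\scapro{x}{u}^2\,\d\mu\le\norm{u}_2^2$, so $\mu$ defines a symmetric cylindrical L\'evy process. Since $\abs{S}_{j_n}^2\eqsim\sum_ig_n(z_i)$, it is regularised if and only if $\sup_n\sum_ig_n(z_i)<\infty$ a.s.

Thus any criterion for these Nikolskii spaces has to decide the boundedness of all sequences of positive integrable Poisson sums. For this problem we refer to the covering theorems of Park and Pham \cite{PP} and of Bednorz, Martynek and Meller \cite{BMM}.
\end{example}

\begin{example}\label{ex.drift}
Let $0<p<1$, $0<q\le\infty$ and $s>-d/2$, and choose $\beta$ with $\theta p<\beta<\theta$. For $\lambda\in V_j$ let $\Pi_\lambda$ be independent Poisson processes of rate $2^{-\beta j}$, and put $X_\lambda(t)=\Pi_\lambda(t)-2^{-\beta j}t$. All other coordinates vanish. The coordinates are centred with variances at most $t$, so $X$ is a cylindrical L\'evy process.

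As $\Pi_\lambda^p\le\Pi_\lambda$, we have $E\abs{\Pi(t)}_j^p\lesssim2^{j(\theta p-\beta)}t$. Hence $\Pi(t)\in b$ a.s. It follows that $S\in b$ a.s.\ and that the symmetrisation of $X$ is regularised. However, $\abs{X(t)-\Pi(t)}_j\eqsim2^{j(\theta-\beta)}t$ is unbounded for $t>0$, so $X$ is not regularised. Therefore neither Theorem \ref{th.main}(1) nor the reduction to symmetric processes in \cite[Th.~4.3]{GR} extends to any $p<1$.
\end{example}

\end{document}
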